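# From Hidden Symmetry to Sample Complexity: Computation and Optimal Inference in Latent Factor Tensor Models with Missingness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polynomial-time methods for completing a noisy order-$k$ tensor of side $d$ generally need about $d^{k/2}$ entries, although the model has only $O(d)$ parameters. We determine when this cost is real and how much accuracy it takes away. To every latent variable tensor model, with any link and any latent distributions, we attach explicit numbers $\mathcal R_2\ge\dots\ge\mathcal R_k=0$. One polynomial-time algorithm, which knows nothing about the model, has limiting mean squared error at most $\mathcal R_\ell$ given $d^{\ell/2}\log^2d$ entries. Given $d^{(\ell+1)/2-\varepsilon}$ entries, no estimator of degree $d^{\varepsilon/(2k)}-1$ does better. For generalized latent factor models with exponential-family responses we compute these numbers in closed form. When the modes share a factor distribution, nearly linear sample size suffices unless that distribution is invariant under a coordinate sign flip, in which case the exponent is $k/2$. At the resulting threshold we obtain rowwise linear approximations and oracle-efficient confidence regions in polynomial time.

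## 1 Introduction

Huang and Gu (2026) give a tractable and statistically optimal procedure for generalized latent factor models with missing entries. They ask whether the same is possible for tensor data, such as the responses of language models to questions under different prompts.

Tensors pose an obstacle that matrices do not. With $k\ge3$ modes of size $d$, intractable estimators need about $d$ entries (Ghadermarzy et al., 2019). General-purpose polynomial-time methods need about $d^{k/2}$, and Barak and Moitra (2016) relate this gap to the hardness of random constraint satisfaction. That evidence concerns the worst case over a class of tensors. It does not tell us what a given model costs.

We study the general latent variable model. Unit $i\in[d_a]$ of mode $a\in[k]$ has a latent variable $z_i^a\sim\nu_a$ in a standard Borel space, and these variables are independent. Given them, the real responses are independent, with

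$$R_e\sim P(\cdot\mid z^1_{e_1},\dots,z^k_{e_k}),\qquad e=(e_1,\dots,e_k). \tag{1}$$

Each index $e$ enters the observed set $\Omega$ independently with probability $\pi$. The target is the array of conditional means $W_e$. Our main example is the tensor form of the model of Huang and Gu, in which $R_e$ has density

$$p_{M_e}(R)=\exp\{\gamma(R)+RM_e-\Psi(M_e)\},\qquad M_e=\zeta_{e_1}+\sum_{s=1}^r\prod_{a=1}^kx^a_{e_a,s}. \tag{2}$$

Here $z_i^1=(\zeta_i,x_i^1)$ and $z_i^a=x_i^a\in\mathbb R^r$ for $a\ge2$. The mean is $W_e=\psi(M_e)$ with $\psi=\Psi'$.

### 1.1 Computational Limits and Downstream Inference

Below the worst-case threshold, part of the signal may still be within reach.

> *Question 1: For a given model and sample size, what is the smallest error that a tractable procedure can achieve?*

A useful answer should be computable for the models that are fitted in practice.

> *Question 2: Which generalized latent factor models have a gap between statistical and computational sample complexity?*

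Point estimates are only a first step.

> *Question 3: Is efficient inference possible as soon as tractable estimation is?*

### 1.2 Main Contributions

1. We answer Question 1 for every model (1) with bounded conditional second moments, allowing unequal dimensions. Theorem 1 attains an explicit risk in polynomial time. Theorem 2 proves that low-degree estimators cannot improve on it.
2. We answer Question 2 with a formula over $\mathbb F_2^r$ (Theorem 3). Every exponent $1,3/2,\dots,k/2$ occurs. Exponent $1$ is the typical one, even for centered factors and binary responses.
3. We answer Question 3 affirmatively (Theorem 4).

The general lower bound concerns low-degree estimators, the usual proxy for polynomial time. For symmetric Bernoulli models we also prove hardness for all polynomial-time estimators, conditionally on the noisy XOR hypothesis.

**Paper organization.** Section 2 treats the general model and Section 3 treats model (2). Section 4 develops inference. Sections 5 and 6 discuss earlier work and limitations. The proofs are in the appendices.

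## 2 The Computational Risk: Attainability and Lower Bounds

### 2.1 Notation

Put $d_A=\prod_{a\in A}d_a$, $N=d_{[k]}$, $d=\max_ad_a$ and $d_{\min}=\min_ad_a$. The expected sample size is $m=\pi N$. We write $\|\cdot\|_{\rm av}$ for the root mean square of the entries of an array, and $\langle\cdot,\cdot\rangle_{\rm av}$ for the associated inner product. The symbol $\|\cdot\|$ is the Euclidean or spectral norm.

The pair $(z,R)$, with $z=(z_1,\dots,z_k)$, is a generic draw from (1), and $W(z)=\mathbb E[R\mid z]$. All $\sigma$-fields are completed. Limits are taken as $d\to\infty$, with $k\ge3$, the laws $\nu_a$ and the kernel $P$ fixed. Running times count arithmetic operations.

### 2.2 Model Assumptions and the Closure

**Assumption 1.** There are constants $c_0,B>0$ with $d_{\min}\ge d^{c_0}$ and $\mathbb E[R^2\mid z]\le B^2$.

Call a family $\mathcal A$ of subsets of $[k]$ *admissible* if it is closed under taking subsets and contains every pair. It lists the sets of modes that we can afford to analyze jointly.

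**Definition 1.** A tuple $(\mathcal G_1,\dots,\mathcal G_k)$ of sub-$\sigma$-fields on the latent spaces is *$\mathcal A$-closed* if the function

$$h(z_a)=\mathbb E\Big[\phi(R)\prod_{b\ne a}f_b(z_b)\,\Big|\,z_a\Big] \tag{3}$$

is $\mathcal G_a$-measurable whenever $a\in A\in\mathcal A$, the functions $\phi$ and $f_b$ are bounded and measurable, and $f_b$ is $\mathcal G_b$-measurable for every $b\notin A$.

Think of $\mathcal G_b$ as what is already known about the units of mode $b$. Modes in $A$ may use arbitrary test functions. The other modes may use only what is known.

Start from trivial $\sigma$-fields $\mathcal F_a^0$. Let $\mathcal F_a^{t+1}$ be generated by $\mathcal F_a^t$ and all functions (3) formed with $\mathcal G_b=\mathcal F_b^t$. Set $\mathcal F_a=\bigvee_t\mathcal F_a^t$ and $\mathcal F=\bigotimes_a\mathcal F_a$.

**Lemma 1.** *The tuple $(\mathcal F_a)$ is the smallest $\mathcal A$-closed tuple. For $A\in\mathcal A$ and bounded $\phi$,*

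$$\mathbb E\big[\phi(R)\mid (z_a)_{a\in A},(\mathcal F_b)_{b\notin A}\big]=\mathbb E[\phi(R)\mid\mathcal F]. \tag{4}$$

Define the *computational risk*

$$W_{\mathcal A}=\mathbb E[W\mid\mathcal F],\qquad \mathcal R(\mathcal A)=\mathbb E(W-W_{\mathcal A})^2 .$$

Write $\mathcal R_\ell$ for the risk of the family $\{A:|A|\le\ell\}$. By (4), $\mathcal R_k=0$. The *leap* $\ell^*$ of the model is the least $\ell\ge2$ with $\mathcal R_\ell=0$.

### 2.3 Spectral Refinement and Theoretical Guarantees

The algorithm has an integer parameter $J$. Its number of tests and its number of cells per mode are bounded by some $K(J)\ge J$ that depends only on $J$ and $k$. We take the largest $J$ with $K(J)\le\log\log d$, so $J\to\infty$.

**Algorithm 1 (Spectral refinement).**

1. *Batches.* Put $\pi_0=\min\{\pi,\log^2d/d_{\min}\}/(2J+2)$ and $m_0=\pi_0N$. Assign each observed entry to at most one batch, choosing $\Omega_t$, $t\le2J+2$, with probability $\pi_0(1-\pi_0)^{t-1}/\pi$. Start with one cell in each mode.
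2. *Rounds $t=1,\dots,J$.* A *test* consists of a set $A\subseteq[k]$, a mode $a\in A$, a threshold $\tau$ among the first $J$ rationals in a fixed enumeration, and a union $S_b$ of cells for each $b\notin A$. The cells are those present at the start of the round. Write $e=(i,j,l)$ for the indices in mode $a$, in $A\setminus\{a\}$ and outside $A$. For every test form
$$\widehat T_{ij}=\frac{\sqrt{d_A}}{m_0}\sum_{l\in\prod_{b\notin A}S_b}\mathbf 1\{(i,j,l)\in\Omega_{2t-1},\ R_{(i,j,l)}\le\tau\},$$
and form $\widehat T'$ in the same way from $\Omega_{2t}$. Take the top $J$ left singular vectors of $\widehat T\widehat T'^{\top}$, scaled to have $\|\cdot\|_{\rm av}=1$. Bin their coordinates into intervals of length $1/J$ tiling $[-J,J)$, with one overflow bin. Split the cells of mode $a$ according to these bins.
3. *Output.* On each product $c$ of final cells, set $\widehat W_e=(\pi_0|c|)^{-1}\sum_{e'\in c\cap\Omega_{2J+1}}R_{e'}$.

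The algorithm runs in polynomial time. It uses neither $\mathcal A$, nor $P$, nor the laws $\nu_a$.

**Theorem 1 (Attainability).** *Let Assumption 1 hold and let $\mathcal A$ be admissible. If $m\ge\max\{d,\sqrt{d_A}\}\log^2d$ for every $A\in\mathcal A$, then*

$$\limsup\ \mathbb E\|\widehat W-W\|_{\rm av}^2\le\mathcal R(\mathcal A).$$

An estimator has *degree at most $D$* if each of its entries is a sum of square-integrable terms, each depending on at most $D$ observed responses. The terms may depend arbitrarily on $\Omega$.

**Theorem 2 (Lower bound).** *Let Assumption 1 hold, let $\mathcal A$ be admissible, and fix $\varepsilon>0$. Suppose $1\le m\le d^{-\varepsilon}\sqrt{d_A}$ for every $A\notin\mathcal A$. Then every estimator $\widetilde W$ of degree $D\le d^{\varepsilon/(2k)}-1$ satisfies*

$$\mathbb E\|\widetilde W-W\|_{\rm av}^2\ge\{1-O(d^{-\varepsilon})\}\,\mathcal R(\mathcal A).$$

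*This remains true if the estimator is given all $\mathcal F_a$-measurable information about every unit of every mode $a$.*

For equal dimensions and $m=d^\alpha$ with $\ell/2<\alpha<(\ell+1)/2$, $2\le\ell<k$, both bounds equal $\mathcal R_\ell$. The risk is thus a step function of $\alpha$, and it reaches zero at $\alpha=\ell^*/2$.

**Remark 1.** Theorem 2 is evidence of computational hardness only for noisy responses. Gaussian elimination solves noiseless parity equations, although low-degree estimators cannot.

### 2.4 Proof Architecture

A test averages over the modes outside $A$ and leaves a tensor with $d_A$ entries. Its singular subspace in one mode can be estimated from about $\sqrt{d_A}$ samples. Round $t$ therefore learns $\mathcal F_a^t$.

Conversely, under the condition of Theorem 2, every small set of observed entries contains one that meets the others only in a set of modes belonging to $\mathcal A$. By (4), this entry is independent of the others given the $\mathcal F$-information.

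## 3 The Leap of a Generalized Latent Factor Model

We now compute the closure for model (2). A generic draw is written $(\zeta,x_1,\dots,x_k)$.

**Assumption 2.**

(a) The exponential family is nondegenerate and has natural parameter space $\mathbb R$.

(b) The laws $\nu_a$ have bounded support. Each $x_a$ has a Lebesgue density, conditionally on $\zeta$ when $a=1$.

(c) For almost every $\zeta$ and each $1\le n\le r\vee2$, the function $\partial_t^np_t|_{t=\zeta}$ is not zero almost everywhere.

The derivative in (c) is $p_\zeta$ times a monic polynomial of degree $n$. So (c) is automatic for Gaussian and Poisson responses. For Bernoulli responses it excludes atoms of $\zeta$ at finitely many values, one of which is $0$. A constant intercept is allowed.

For $u\in\mathbb F_2^r$ let $\chi_u(x)=\prod_{s:u_s=1}\operatorname{sign}(x_s)$. Let $\mathcal M_a$ be generated by the magnitudes $|x_{a,s}|$, together with $\zeta$ when $a=1$. The *sign spectrum* of mode $a$ is

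$$\Sigma_a=\{u:\ \mathbb E[\chi_u(x_a)\mid\mathcal M_a]\not\equiv0\}.$$

For a subspace $U\subseteq\mathbb F_2^r$, the modes in which $u$ is *hidden* are

$$\operatorname{Hid}(u,U)=\{a:\ u\notin\Sigma_a+U\}.$$

Call $U$ *stable* if $\operatorname{Hid}(u,U)\notin\mathcal A$ for every $u\notin U$. The whole space is stable, and so is any intersection of stable subspaces. Hence there is a smallest stable subspace $U_{\mathcal A}$.

**Theorem 3.** *Under Assumption 2, $\mathcal F_a$ is generated by $\mathcal M_a$ and the $\chi_u$ with $u\in U_{\mathcal A}$. Moreover,*

$$W_{\mathcal A}=\frac1{|U_{\mathcal A}^\perp|}\sum_{\epsilon\in U_{\mathcal A}^\perp}\psi\Big(\zeta+\sum_s(-1)^{\epsilon_s}\prod_ax_{a,s}\Big),$$

*and $\mathcal R(\mathcal A)=0$ if and only if $U_{\mathcal A}=\mathbb F_2^r$. Consequently,*

$$\ell^*=2\vee\max_{U\subsetneq\mathbb F_2^r}\ \min_{u\notin U}|\operatorname{Hid}(u,U)|. \tag{5}$$

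Three consequences follow, stated for equal dimensions.

- *Typically there is no gap.* Suppose each coordinate has a marginal law that is not symmetric about zero, in at least $k-2$ modes. Every proper $U$ misses some coordinate vector, and that vector is hidden in at most two modes. So $\ell^*=2$, and $d\log^2d$ entries suffice. The factors may have mean zero.
- *A dichotomy.* Suppose all $x_a$ have the same law and are independent of $\zeta$. The common spectrum fails to span $\mathbb F_2^r$ exactly when a nontrivial coordinate sign flip preserves that law. Then $\ell^*=k$. Otherwise $\ell^*=2$.
- *A staircase.* Suppose the intercept and all factor coordinates are independent, and coordinate $s$ is symmetric in exactly $\ell_s$ modes. At level $\ell$, the space $U_{\mathcal A}$ is spanned by the coordinates with $\ell_s\le\ell$. So the signs of component $s$ become accessible at $m\approx d^{(\ell_s\vee2)/2}$.

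The mechanism is that pairs of modes always reveal the magnitudes. Under an asymmetric law, a magnitude carries weak information about its sign, and this is enough to break the parity structure.

In the symmetric case the lower bound extends beyond low degree. In *noisy $k$-XOR*, each unit has a secret uniform sign. Each $e\in[d]^k$ is revealed independently, with $O(d^{k/2-\varepsilon})$ revealed in expectation. Its label is the product of its $k$ signs, flipped with probability $\eta$. The standard hypothesis (Alekhnovich, 2003), in $k$-partite form, says that for all constants $\varepsilon,\eta>0$ no polynomial-time algorithm distinguishes these labels from uniform ones with constant advantage.

**Proposition 1.** *Assume this hypothesis and Assumption 2, with Bernoulli responses, equal dimensions and laws $\nu_a$ that can be sampled efficiently. Suppose one nontrivial sign flip preserves every $\nu_a$. If $m=d^{k/2-\varepsilon}\ge d$, no polynomial-time estimator satisfies $\|\widetilde W-W\|_{\rm av}\to0$ in probability.*

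## 4 Uncertainty Quantification at the Computational Threshold

Let all dimensions equal $d$, and put $L=m/d$. Rescale the factors so that $\mathbb Ex_{a,s}^2$ does not depend on $a$. Assume that a bound $B_0$ on the absolute values of the latent coordinates is known.

A parameter $\theta$ consists of the intercept vector and the factor columns $X_s^a\in\mathbb R^d$. It is *balanced* if $\|X_s^a\|_{\rm av}$ does not depend on $a$. Let $\theta^*$ be the true parameter, balanced by positive rescalings that preserve $M$. A *relabeling* permutes the components and flips signs of columns without changing $M$.

For a unit $v=(a,i)$, write $e\ni v$ if $e_a=i$. Let $\theta_v$ be its block of parameters, which includes $\zeta_i$ when $a=1$. Define

$$Q_e(\theta)=\Psi(M_e(\theta))-R_eM_e(\theta),\qquad w_{e,v}=\nabla_{\theta_v}M_e(\theta^*),\qquad I_v=d^{1-k}\sum_{e\ni v}\psi'(M_e)w_{e,v}w_{e,v}^\top .$$

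**Algorithm 2 (Likelihood refinement).**

1. Run Algorithm 1. Minimize $\|\psi(M(\theta))-\widehat W\|_{\rm av}$ over parameters that are constant on cells and have entries in $J^{-1}\mathbb Z\cap[-B_0,B_0]$. There are $d^{o(1)}$ candidates. Balance the minimizer and call it $\tilde\theta$.
2. For each $v$, minimize $\sum_{e\in\Omega_{2J+2},\,e\ni v}Q_e$ over blocks $\theta_v$ with entries in $J^{-1}\mathbb Z\cap[-2B_0,2B_0]$, holding the other blocks at $\tilde\theta$. Call the result $\theta^0$.
3. For a sufficiently small constant $\rho>0$, which depends on the model, let $\hat\theta$ minimize
$$F(\theta)=\frac1L\sum_{e\in\Omega}Q_e(\theta)+d\sum_{s}\sum_{a\ge2}\beta_{as}(\theta)^2,\qquad\beta_{as}=\|X_s^a\|_{\rm av}^2-\|X_s^1\|_{\rm av}^2,$$
over the box $\|\theta-\theta^0\|_\infty\le\rho$.

**Theorem 4.** *Let Assumption 2 hold and let $m\ge d^{\ell^*/2}\log^3d$. With probability tending to one, $F$ is strongly convex and smooth on the box with constant parameters, so projected gradient descent converges linearly. Up to a relabeling,*

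$$\max_v\Big\|\hat\theta_v-\theta_v^*-(LI_v)^{-1}\!\!\sum_{e\in\Omega,\,e\ni v}\!\!\{R_e-\psi(M_e)\}w_{e,v}\Big\|=O\Big(\frac{\log d}L+\sqrt{\frac{\log d}{dL}}\Big). \tag{6}$$

*Let $\hat I_v$ and $\hat w_{e,v}$ be the plug-in versions at $\hat\theta$. For each fixed $v$ and $e$,*

$$(L\hat I_v)^{1/2}(\hat\theta_v-\theta_v^*)\Rightarrow\mathcal N(0,\mathrm{Id}),\qquad\frac{M_e(\hat\theta)-M_e}{\{L^{-1}\sum_{v:\,e\ni v}\hat w_{e,v}^\top\hat I_v^{-1}\hat w_{e,v}\}^{1/2}}\Rightarrow\mathcal N(0,1).$$

The matrix $LI_v$ is the Fisher information for $\theta_v$ when all other blocks are known, so the estimator is oracle efficient. If $\ell^*\ge3$, Theorem 2 rules out even consistent low-degree estimation at any smaller exponent. If $\ell^*=2$, a smaller exponent leaves most units unobserved.

## 5 Related Literature

Polynomial-time completion from about $d^{k/2}$ entries is studied by Barak and Moitra (2016), Montanari and Sun (2018) and Cai et al. (2022). Shah and Yu (2023) treat latent variable models, and Cai et al. (2023) give inference in the linear model. Known routes to nearly linear sample size include noiseless rank one (Stephan and Zhu, 2024; Gomez-Leos and López, 2024) and nonuniform designs (Luo et al., 2026).

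The closest algorithmic work is Yu and Xi (2022). They average out modes of a linear low-rank tensor against side information that is correlated with the factors, which includes the case of nonzero means. Our first round uses their idea. Later rounds construct such side information from the data, and Theorem 2 identifies where this process must stop.

The closest characterization is that of Feldman et al. (2018) for Boolean planted constraint satisfaction. Their exponent is determined by the smallest informative set of coordinates, which corresponds to one step of our closure on a two-point latent space. The idea of a leap comes from the theory of multi-index models (Abbe et al., 2023; Damian et al., 2025). The minimal closed $\sigma$-fields resemble those used for color refinement of graphons (Grebík and Rocha, 2022), and refinement of partitions goes back to regularity methods (Frieze and Kannan, 1999).

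The passage from expansion to limited independence is standard for random constraint satisfaction (Kothari et al., 2017; Applebaum and Lovett, 2018). Low-degree estimation bounds were developed by Schramm and Wein (2022), and our notion of degree follows Kunisky (2025). See Bresler and Harbuzova (2026) for reductions involving noisy XOR. Section 4 adapts the unilateral refinement of Huang and Gu (2026) and the leave-one-out method of Ma et al. (2020).

## 6 Conclusion and Discussion

The tractable risk of a latent variable tensor model is governed by one closure operation. For generalized latent factor models, the only obstruction comes from the signs of the factors, and efficient inference is available once it disappears.

Three limitations remain. Theorem 1 has no rate, and $J$ grows extremely slowly, so Algorithm 1 establishes feasibility and is not a practical recommendation. Our bounds do not describe the windows $m=d^{\ell/2+o(1)}$. Outside Proposition 1, we do not know how to derive the lower bound for all polynomial-time algorithms from a standard hardness assumption.

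## Appendix A: Proofs of Lemma 1 and Theorem 1

We use the matrix Bernstein inequality (Tropp, 2012, Theorems 1.6 and 6.2). Let $Y_e$ be independent centered matrices of dimensions polynomial in $d$. Suppose $\|Y_e\|\le b$, and that $\|\sum\mathbb EY_eY_e^\top\|$ and $\|\sum\mathbb EY_e^\top Y_e\|$ are at most $V$. Then, for any fixed $C$,

$$\Big\|\sum Y_e\Big\|=O\big(\sqrt{V\log d}+b\log d\big)$$

with probability $1-d^{-C}$. The same bound holds under the corresponding sub-exponential moment condition.

### A.1 Proof of Lemma 1

By induction, every closed tuple contains $(\mathcal F_a^t)$. If $f_b$ is bounded and $\mathcal F_b$-measurable, it is the bounded almost sure limit of $\mathbb E[f_b\mid\mathcal F_b^t]$. Passing to the limit in (3) shows that $(\mathcal F_a)$ is closed.

Now let $f_b$ be $\mathcal F_b$-measurable for $b\notin A$. By closedness, $\mathbb E[\phi(R)\prod_bf_b]$ is unchanged when $f_a$ is replaced by $\mathbb E[f_a\mid\mathcal F_a]$, for any $a\in A$. Making these replacements one at a time gives (4). ∎

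### A.2 Concentration of the Tests

Condition on the latent variables. Given the earlier batches, each unused entry joins the next batch independently with probability $\pi_0$, and its response is fresh. With high probability, the used entries form a fraction $O(J\pi_0)=o(1)$ of the array.

For a test, define

$$T_{ij}=\frac{\sqrt{d_A}}N\sum_{l\in\prod S_b}\mathbb P(R_{(i,j,l)}\le\tau\mid\text{latent variables}).$$

Then $\|T\|_F\le1$.

**Lemma 2.** *With probability $1-o(1)$, all tests with $A\in\mathcal A$ satisfy $\|\widehat T\widehat T'^\top-TT^\top\|\le\varepsilon_d$, for a deterministic sequence $\varepsilon_d\to0$.*

*Proof.* Put $n_1=d_a$, $n_2=d_A/d_a$ and $\lambda=m_0/\max\{d,\sqrt{d_A}\}$. Since $N/d_{\min}\ge\max\{d,\sqrt N\}$, we have $\lambda\ge\log^2d/(2J+2)$. Hence $\log d/\lambda\to0$.

Let $\bar T$ and $\bar T'$ be the means of $\widehat T$ and $\widehat T'$ given the batches preceding each. They are obtained from $T$ by deleting used entries. Hence they have Frobenius norm at most one, and

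$$\|\bar T-T\|_F^2+\|\bar T'-T\|_F^2=O(J\pi_0).$$

Each entry of $\widehat T-\bar T$ is a sum of independent centered terms bounded by $1/\lambda$, with total variance at most $1/m_0$. The same holds for $\widehat T'-\bar T'$. Bernstein's inequality gives

$$\|\widehat T-\bar T\|=O\big(\sqrt{(n_1+n_2)\log d/m_0}\big)+o(1),\qquad\max_j\|\widehat T_{\cdot j}\|=O(1). \tag{7}$$

Let $Y$ be an $n_1\times n_2$ matrix determined by the preceding batches. The two variance parameters of $Y(\widehat T'-\bar T')^\top$ are at most $n_1\|Y\|^2/m_0$ and $\|Y\|_F^2/m_0\le n_1\|Y\|^2/m_0$. Therefore

$$\|Y(\widehat T'-\bar T')^\top\|=O\Big(\sqrt{\tfrac{n_1\log d}{m_0}}\,\|Y\|+\tfrac{\log d}\lambda\max_j\|Y_{\cdot j}\|\Big). \tag{8}$$

The same bound holds for $\widehat T-\bar T$. Now write

$$\widehat T\widehat T'^\top-TT^\top=\widehat T(\widehat T'-\bar T')^\top+(\widehat T-\bar T)T^\top+(\widehat T-\bar T)(\bar T'-T)^\top+(\bar T\bar T'^\top-TT^\top).$$

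We have $n_1/m_0\le1/\lambda$ and $n_1(n_1+n_2)/m_0^2\le2/\lambda^2$. So (7) and (8) bound the first two terms by $O(\sqrt{\log d/\lambda})$. Since $(n_1+n_2)\pi_0/m_0\le2/d_{\min}$, the squared norm of the third is $O(J\log d/d_{\min}+J\pi_0)$. The fourth is $O(\sqrt{J\pi_0})$. A union bound over the tests finishes the proof. ∎

### A.3 Proof of Theorem 1

For $f\in L^2(\nu_a)$ write $f^\bullet=(f(z_i^a))_i$. Say that $f$ is *captured at round $t$* if the $\|\cdot\|_{\rm av}$-distance from $f^\bullet$ to the vectors that are constant on the round-$t$ cells tends to zero in mean square.

Since $\mathbb E\|f^\bullet\|_{\rm av}^2=\|f\|_{L^2}^2$, the captured functions form a closed subspace. The bounded ones form an algebra, because cell averaging preserves bounds. So if a collection of bounded functions is captured, so is every $L^2$ function measurable with respect to the $\sigma$-field they generate.

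*Claim: every function in $L^2(\mathcal F_a^t)$ is captured at round $t$.* The case $t=0$ is trivial. For the inductive step it suffices to capture the functions $h$ in (3). By linearity and approximation, we may assume that $\phi=\mathbf 1\{R\le\tau\}$ with $\tau$ rational, that $|f_b|\le1$, and that $f_b$ is an indicator for $b\notin A$.

For $b\notin A$, the induction hypothesis provides a union $S_b$ of round-$(t-1)$ cells with $\|f_b^\bullet-\mathbf 1_{S_b}\|_{\rm av}=o_P(1)$. It is obtained by thresholding cell averages at $1/2$. For large $d$, the test $(A,a,\tau,(S_b))$ is run in round $t$. Put

$$w_j=n_2^{-1/2}\prod_{b\in A\setminus\{a\}}f_b(z^b_{j_b}),\qquad y=\sqrt{n_1}\,Tw .$$

Then $\|w\|\le1$ and $\|y\|_\infty\le1$. Replacing each $\mathbf 1_{S_b}$ by $f_b^\bullet$ changes $y$ by $o_P(1)$ uniformly. After this replacement, $y_i$ is a multi-sample average with conditional mean $h(z_i^a)$ and variance $O(1/d_{\min})$. Thus $\|y-h^\bullet\|_{\rm av}=o_P(1)$.

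Let $\Pi$ project onto the $J$ selected singular vectors $u_1,\dots,u_J$. Since $\operatorname{tr}TT^\top\le1$, Lemma 2 and Weyl's inequality give

$$\|(\mathrm{Id}-\Pi)T\|^2\le\|(\mathrm{Id}-\Pi)\widehat T\widehat T'^\top\|+\varepsilon_d\le1/J+2\varepsilon_d .$$

Hence $y$ is within $o(1)$ of some $\sum_pc_pu_p$ with $\sum_pc_p^2\le1$.

The units for which some $u_p$ overflows form a union of cells. They are a fraction at most $J/J^2$ of all units, and $y$ is bounded on them. On every other cell, $\sum_pc_pu_p$ varies by at most $J^{-1/2}$. So $y$ is within $o(1)$ of a vector that is constant on cells. This proves the claim.

The function $W_{\mathcal A}$ is an $L^2$ limit of finite sums of products of bounded $\mathcal F_a^t$-measurable functions. Let $\Pi_*$ average over products of final cells, and view $W_{\mathcal A}$ as an array. The claim gives $\mathbb E\|W_{\mathcal A}-\Pi_*W_{\mathcal A}\|_{\rm av}^2\to0$. Since $\Pi_*$ is an orthogonal projection,

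$$\limsup\mathbb E\|W-\Pi_*W\|_{\rm av}^2\le\mathbb E\|W-W_{\mathcal A}\|_{\rm av}^2=\mathcal R(\mathcal A).$$

Finally, $\mathbb E\|\widehat W-\Pi_*W\|_{\rm av}^2=O(K(J)^k/m_0+J\pi_0)\to0$. The first term is the variance of the block averages, and the second is the bias from used entries. ∎

## Appendix B: Proof of Theorem 2

If $[k]\in\mathcal A$, then $\mathcal R(\mathcal A)=0$ and there is nothing to prove. Otherwise $\pi\le d^{-\varepsilon}$. Let $e_0$ be an independent uniform index.

For a set $S$ of indices and $e\in S$, let $A_e(S)$ be the set of modes in which $e$ shares its unit with another member of $S$. Call a nonempty $S$ *bad* if $A_e(S)\notin\mathcal A$ for every $e\in S$. A bad set has at least two members.

*Step 1: small bad sets are unlikely.* An ordered set of $n$ indices has one of at most $n^{kn}$ coincidence patterns. In mode $a$ it uses at most

$$\#\{e:a\notin A_e\}+\tfrac12\#\{e:a\in A_e\}$$

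units. So a pattern has at most $\prod_e(N/\sqrt{d_{A_e}})$ realizations. Each lies in $\Omega\cup\{e_0\}$ with probability at most $\pi^n+n\pi^{n-1}/N\le(n+1)\pi^n$.

For a bad pattern, $m/\sqrt{d_{A_e}}\le d^{-\varepsilon}$ for every $e$. The expected number of bad subsets of $\Omega\cup\{e_0\}$ with at most $D+1$ members is therefore at most

$$\sum_{n=2}^{D+1}(n+1)(n^kd^{-\varepsilon})^n=O(d^{-\varepsilon}).$$

With probability $1-O(d^{-\varepsilon})$, there is no such subset and $e_0\notin\Omega$. Fix $(\Omega,e_0)$ in this event.

*Step 2: exact independence.* Let $\mathcal S$ be generated by the $\mathcal F_a$-information on all units. Take a nonempty $S\subseteq\Omega\cup\{e_0\}$ with $|S|\le D+1$, and choose $e\in S$ with $A_e(S)\in\mathcal A$.

Condition on $\mathcal S$, on the other responses in $S$, and on all latent variables except those of the units of $e$ outside $A_e(S)$. These units occur in no other member of $S$. So the conditional mean of $\phi(R_e)$ is the left side of (4), and it equals $\mathbb E[\phi(R_e)\mid\mathcal S]$. Remove $e$ and repeat. It follows that the responses in $S$ are independent given $\mathcal S$.

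*Step 3: the risk.* By Step 2, $R_{e_0}-(W_{\mathcal A})_{e_0}$ is orthogonal to every square-integrable function of $\mathcal S$ and at most $D$ observed responses. Since $e_0\notin\Omega$, so is $W_{e_0}-(W_{\mathcal A})_{e_0}$. This variable is therefore orthogonal to $\widetilde W_{e_0}-(W_{\mathcal A})_{e_0}$.

By Pythagoras' theorem, the conditional risk at $e_0$ is at least $\mathcal R(\mathcal A)$. Averaging over $(\Omega,e_0)$ proves the result. ∎

## Appendix C: Proofs for Section 3

### C.1 Learning Monomials

For bounded $\phi$, the function $g_\phi(t)=\int\phi\,p_t$ is real analytic on $\mathbb R$. For a multi-index $\alpha$, write $x^\alpha=\prod_sx_s^{\alpha_s}$.

**Lemma 3.** *The intercept $\zeta$ is $\mathcal F_1$-measurable. Let $A\in\mathcal A$ with $|A|\ge2$, and let $1\le|\alpha|\le r\vee2$. If $\mathbb E[x_c^\alpha\mid\mathcal F_c]\not\equiv0$ for all $c\notin A$, then $x_a^\alpha$ is $\mathcal F_a$-measurable for all $a\in A$.*

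*Proof.* Take distinct $a,b\in A$ and a bounded $q(z_a)$ with $\mathbb E[q\mid\mathcal F_a]=0$. For $c\ne a,b$ take bounded $f_c$, measurable with respect to $\mathcal F_c$ when $c\notin A$. The test function in mode $b$ is arbitrary, so closedness gives

$$\mathbb E\Big[g_\phi(M)\,q\prod_{c\ne a,b}f_c\,\Big|\,z_b\Big]=0\quad\text{almost surely}. \tag{9}$$

The supports are bounded, so the left side is real analytic in $x_b\in\mathbb R^r$. It vanishes on a set of positive Lebesgue measure, for almost every $\zeta$ if $b=1$. Hence all its Taylor coefficients at $x_b=0$ vanish.

First take $a=1$, $A=\{1,2\}$ and $f_c=1$. The constant coefficient gives $\mathbb E[q\,g_\phi(\zeta)]=0$ for all such $q$. So $g_\phi(\zeta)$ is $\mathcal F_1$-measurable. For $\phi=\tanh$, the function $g_\phi$ is strictly increasing. Hence $\zeta$ is $\mathcal F_1$-measurable.

In general, put

$$\mu(\zeta)=\mathbb E\Big[q\,x_a^\alpha\prod_{c\ne a,b}x_c^\alpha f_c\,\Big|\,\zeta\Big].$$

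We claim that $g_\phi^{(|\alpha|)}(\zeta)\mu(\zeta)=0$ almost surely. If $b=1$, this is the vanishing of the coefficient of $x_b^\alpha$. If $b\ne1$, the same coefficient gives $\mathbb E[g_\phi^{(|\alpha|)}(\zeta)\mu(\zeta)]=0$. In that case we may multiply the mode-1 test function, $q$ or $f_1$, by any bounded function of $\zeta$, and the claim follows.

Let $\phi$ range over indicators of rational half-lines. Assumption 2(c) then gives $\mu=0$ almost surely. By independence of the modes,

$$\mathbb E[q\,x_a^\alpha]\prod_{c\ne a,b}\mathbb E[x_c^\alpha f_c]=0 .$$

Choose $f_c=x_c^\alpha$ for $c\in A$ and $f_c=\mathbb E[x_c^\alpha\mid\mathcal F_c]$ for $c\notin A$. Every factor in the product over $c$ is then positive. Taking $q=x_a^\alpha-\mathbb E[x_a^\alpha\mid\mathcal F_a]$ gives $q=0$. ∎

### C.2 Proof of Theorem 3

Apply Lemma 3 to the monomials $x_s^2$, with $A$ any pair. This gives $\mathcal M_a\subseteq\mathcal F_a$. For a subspace $U$, let $\mathcal G_a(U)$ be generated by $\mathcal M_a$ and the $\chi_u$ with $u\in U$. Let $U'$ be the subspace of those $u$ for which $\chi_u$ is $\mathcal F_a$-measurable in every mode. Then $\mathcal G_a(U')\subseteq\mathcal F_a$.

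*Step 1: $U'$ is stable.* Suppose $u\notin U'$ and $\operatorname{Hid}(u,U')\in\mathcal A$. Enlarge this set, if necessary, to a set $A\in\mathcal A$ with at least two elements. View $u$ as a multi-index in $\{0,1\}^r$.

For $c\notin A$ there is $u'\in U'$ with $u+u'\in\Sigma_c$. Then

$$\mathbb E[x_c^u\chi_{u'}(x_c)\mid\mathcal M_c]=|x_c^u|\,\mathbb E[\chi_{u+u'}(x_c)\mid\mathcal M_c]\not\equiv0,$$

so $\mathbb E[x_c^u\mid\mathcal F_c]\not\equiv0$. By Lemma 3, $x_a^u$ is $\mathcal F_a$-measurable for $a\in A$.

Now $\mathbb E[x_c^u\mid\mathcal F_c]\not\equiv0$ in every mode. Applying Lemma 3 to all pairs gives $u\in U'$, a contradiction.

*Step 2: if $U$ is stable, then $(\mathcal G_a(U))$ is closed.* The predictor depends on the signs only through their products across modes. Fourier expansion on $\mathbb F_2^r$ therefore gives

$$g_\phi(M)=\sum_uC_u\prod_a\chi_u(x_a), \tag{10}$$

where each $C_u$ is bounded and measurable with respect to $\bigotimes_a\mathcal M_a$.

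Insert (10) into (3). If $u\notin U$, stability provides $c\in\operatorname{Hid}(u,U)\setminus A$. For this mode, $\mathbb E[\chi_u(x_c)\mid\mathcal G_c(U)]=0$. Every other factor is $\mathcal G_c(U)$-measurable in $z_c$, so the term vanishes. The terms with $u\in U$ give $\mathcal G_a(U)$-measurable functions.

*Step 3: conclusion.* Steps 1 and 2 and Lemma 1 give

$$\mathcal G_a(U')\subseteq\mathcal F_a\subseteq\mathcal G_a(U_{\mathcal A})\subseteq\mathcal G_a(U').$$

This identifies $\mathcal F_a$. Conditioning the expansion (10) of $\psi(M)$ on $\mathcal F$ retains exactly the terms with $u\in U_{\mathcal A}$. Their sum is the stated average over $U_{\mathcal A}^\perp$.

If $U_{\mathcal A}=\mathbb F_2^r$, the risk is zero. Conversely, suppose $W=W_{\mathcal A}$ almost surely. By analyticity, the identity holds for all factor values, for almost every $\zeta$. Then $W$ is invariant when $x_1$ is flipped by any $\epsilon\in U_{\mathcal A}^\perp$. Since $\psi$ is strictly increasing, this forces $\epsilon=0$.

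Finally, at level $\ell$ a proper subspace $U$ is stable exactly when $\min_{u\notin U}|\operatorname{Hid}(u,U)|>\ell$. This gives (5). ∎

### C.3 Proof of Proposition 1

Choose a constant $\eta\in(0,1/2)$ such that $W\in[\eta,1-\eta]$. Take an XOR instance with $2m$ expected equations and split it at random into two halves.

Draw latent variables from the $\nu_a$. Regard the true latent variable of a unit as the drawn one, flipped by the common symmetry if its secret sign is $-1$. This preserves the laws $\nu_a$. The true mean at $e$ is $W_e^{\sigma_e}$, where $\sigma_e$ is the product of the secret signs and the two values $W_e^\pm$ are known.

Convert each label $b$ in the first half into a Bernoulli response with mean

$$\frac{(1-\eta)W_e^b-\eta W_e^{-b}}{1-2\eta}\in[0,1].$$

After averaging over the label noise, this response has mean $W_e^{\sigma_e}$. We have therefore simulated model (2).

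Run a consistent estimator, and predict $\sigma_e$ by the nearer of $W_e^\pm$. Since $W_e^+\ne W_e^-$ almost surely, the predictions are wrong on an $o_P(1)$ fraction of all indices. They agree with a fraction $1-\eta+o_P(1)$ of the labels in the second half. For uniform labels the agreement is $1/2+o_P(1)$. This contradicts the hypothesis. ∎

## Appendix D: Proof of Theorem 4

We work on an event for the latent variables whose probability tends to one. On it, $\|\theta^*\|_\infty\le B_0+o(1)$, and the Gram matrices of $(\mathbf 1,X_1^a,\dots,X_r^a)$ under $\langle\cdot,\cdot\rangle_{\rm av}$ are uniformly positive definite. The responses are uniformly sub-exponential, and $\psi'$ is bounded above and below on bounded sets.

Put $X_0^a=\mathbf 1$. Choose dual vectors $f_0^a,\dots,f_r^a$ with $\|f_s^a\|_{\rm av}=O(1)$ and $\langle f_s^a,X_t^a\rangle_{\rm av}=\mathbf 1\{s=t\}$. For an array $Y$ and $\mathbf s=(s_b)_{b\ne a}$, let $[Y]_{a,\mathbf s}$ be the vector obtained by contracting each mode $b\ne a$ with $f^b_{s_b}$. Then $\|[Y]_{a,\mathbf s}\|_{\rm av}=O(\|Y\|_{\rm av})$.

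### D.1 The Warm Start

By Theorem 3, each $\mathcal F_a$ is the full $\sigma$-field at level $\ell^*$. By Appendix A.3, the latent coordinates are then asymptotically constant on cells, and $\|\widehat W-W\|_{\rm av}=o_P(1)$. So some candidate in Step 1 of Algorithm 2 fits $\widehat W$ with error $o_P(1)$. The minimizer $\tilde\theta$, before balancing, therefore satisfies $\|M(\tilde\theta)-M\|_{\rm av}=o_P(1)$.

Put $C^b_{st}=\langle f_s^b,\tilde X_t^b\rangle_{\rm av}$ for $s,t\in[r]$. Contracting with $\mathbf s\in[r]^{k-1}$ removes the intercepts, because $k\ge3$. This gives

$$\sum_t\tilde X_t^a\prod_{b\ne a}C^b_{s_bt}=\begin{cases}X_s^a+o_P(1)&\text{if all }s_b=s,\\o_P(1)&\text{otherwise.}\end{cases}$$

Let $G_{st}=\prod_{b\ne a}C^b_{st}$. Pairing the first case with the dual vectors of mode $a$ gives $C^aG^\top=\mathrm{Id}+o_P(1)$. Both matrices are bounded. So $C^a$ has a bounded inverse, and $\tilde X^a=X^aC^a+o_P(1)$. The second case then gives $\prod_{b\ne a}C^b_{s_bt}=o_P(1)$ for every $t$ and every nonconstant $\mathbf s$.

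Column $t$ of each $C^b$ has an entry bounded away from zero, and any two modes occur together in one of these products. So these entries lie in the same row for all $b$, and the other entries of the column are $o_P(1)$. By invertibility, different columns use different rows. After a permutation,

$$\tilde X_s^a=c_{as}X_s^a+o_P(1),\qquad\prod_ac_{as}=1+o_P(1),$$

with each $|c_{as}|$ bounded above and below. Contraction with $a=1$ and $\mathbf s=0$ then gives $\tilde\zeta=\zeta+o_P(1)$. After balancing and relabeling, $\tilde\theta$ is bounded and $\|\tilde\theta-\theta^*\|_{\rm av}=o_P(1)$.

In Step 2, divide each objective by $\pi_0d^{k-1}$, which is much larger than $\log d$. By Bernstein's inequality, it is within $o_P(1)$ of its conditional mean, uniformly over units and grid points. That mean is within $o_P(1)$ of $d^{1-k}\sum_{e\ni v}\mathbb EQ_e$, evaluated with the other blocks at $\theta^*$. Indeed, the error is controlled by $\|\tilde\theta-\theta^*\|_{\rm av}$ and by the fraction of used entries containing $v$.

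The last function is minimized at $\theta_v^*$. It is strongly convex on bounded sets, because the average of $w_{e,v}w_{e,v}^\top$ is a Hadamard product of positive definite Gram matrices. Thus $\|\theta^0-\theta^*\|_\infty=o_P(1)$.

### D.2 Local Geometry

From now on, condition on the latent variables. Let $\bar F=\mathbb EF$, $\delta=\sqrt{\log d/L}$ and $\mathcal B=\{\theta:\|\theta-\theta^*\|_\infty\le2\rho\}$.

With high probability, $\max_vL^{-1}\sum_{e\in\Omega,\,e\ni v}(1+|R_e|)=O(1)$. Direct differentiation then gives two facts on $\mathcal B$.

- (i) The Hessians of $F$ and $\bar F$ have absolute row sums $O(1)$. Their differences from the Hessians at $\theta^*$ have absolute row sums $O(\|\theta-\theta^*\|_\infty)$.
- (ii) The entries of $\nabla^2\bar F$ linking different units are $O(1/d)$.

Put $H=\nabla^2F(\theta^*)$, $\bar H=\mathbb EH$ and $g=-\nabla F(\theta^*)$. Each summand involves $k$ units, and each unit occurs in $L$ summands on average. Bernstein's inequality therefore gives $\|H-\bar H\|=O(\delta)$ and $\|g\|_\infty=O(\delta)$.

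We show that $\bar H\succeq c\,\mathrm{Id}$ for a constant $c>0$. For a direction $\dot\theta$, put $\omega^2=\dot\theta^\top\bar H\dot\theta/d$. The directional derivatives satisfy $\|\dot M\|_{\rm av}=O(\omega)$ and $\dot\beta_{as}=O(\omega)$. Let $\kappa_{as}=\langle f_s^a,\dot X_s^a\rangle_{\rm av}$. Since $k\ge3$,

$$[\dot M]_{1,0}=\dot\zeta,\qquad[\dot M]_{a,(s,\dots,s)}=\dot X_s^a+X_s^a\sum_{b\ne a}\kappa_{bs}.$$

Pairing the second identity with $f_s^a$ gives $\sum_b\kappa_{bs}=O(\omega)$. Hence $\dot X_s^a=\kappa_{as}X_s^a+O(\omega)$. The bound on $\dot\beta_{as}$ now gives $\kappa_{as}-\kappa_{1s}=O(\omega)$. So every $\kappa_{as}$ is $O(\omega)$, and $\|\dot\theta\|_{\rm av}=O(\omega)$, as required.

For small $\rho$, fact (i) now shows that $F$ and $\bar F$ are strongly convex and smooth on $\mathcal B$.

### D.3 Rowwise Error Control

Let $\check\theta$ minimize $F$ on $\mathcal B$, and put $\Delta=\check\theta-\theta^*$. Strong convexity gives $\|\Delta\|=O(\|g\|)=O(\sqrt d\,\delta)$.

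Let $Z_v$ be the centered version of $L^{-1}\sum_{e\in\Omega,\,e\ni v}Q_e$. Let $\theta^{(v)}$ be a measurable minimizer of $F-Z_v$ on $\mathcal B$. It is independent of the entries containing $v$, so Bernstein's inequality gives $\|\nabla Z_v(\theta^{(v)})\|=O(\delta)$. The optimality conditions for the two minimizers give

$$c\|\theta^{(v)}-\check\theta\|^2\le\langle\nabla F(\theta^{(v)}),\theta^{(v)}-\check\theta\rangle\le\langle\nabla Z_v(\theta^{(v)}),\theta^{(v)}-\check\theta\rangle .$$

Therefore

$$\max_v\|\theta^{(v)}-\check\theta\|=O(\delta). \tag{11}$$

The $v$-block of the gradient satisfies $\nabla_vF=\nabla_v\bar F+\nabla_vZ_v$. By (i) and (11), $\nabla_vZ_v(\check\theta)=O(\delta)$. By (ii) and $\nabla\bar F(\theta^*)=0$,

$$\nabla_v\bar F(\check\theta)=\Gamma_v\Delta_v+O(\|\Delta\|_1/d)=\Gamma_v\Delta_v+O(\delta),$$

where $\Gamma_v\succeq c\,\mathrm{Id}$ is a diagonal block of an averaged Hessian. Since $\mathcal B$ is a product set, optimality gives $\langle\nabla_vF(\check\theta),\Delta_v\rangle\le0$. It follows that $\|\Delta\|_\infty=O(\delta)$.

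Thus $\check\theta$ is a stationary point. It lies in the box of Algorithm 2, which is contained in $\mathcal B$. Hence $\hat\theta=\check\theta$.

### D.4 Linear Approximation and Normality

Stationarity and (i) give $H\Delta=g+O(\delta^2)$ entrywise. The $v$-block row of $H-\bar H$ depends only on the entries containing $v$. Split

$$\Delta=(\theta^{(v)}-\theta^*)+(\hat\theta-\theta^{(v)}).$$

By independence and Bernstein's inequality, this block row maps the first part to $O(\delta\|\theta^{(v)}-\theta^*\|_\infty)=O(\delta^2)$. It maps the second part to $O(\delta^2)$, by (11) and $\|H-\bar H\|=O(\delta)$. Hence

$$\bar H\Delta=g+O(\delta^2)\ \text{ entrywise},\qquad\|\Delta-\bar H^{-1}g\|=O(\sqrt d\,\delta^2).$$

Write $\bar H=\operatorname{diag}(I_v)+\Xi$, where $\Xi$ has entries $O(1/d)$. The rows of $\Xi$ and of $\Xi\bar H^{-1}$ have norm $O(d^{-1/2})$. For a deterministic vector $y$, Bernstein's inequality gives $y^\top g=O(\delta\|y\|)$. So $\Xi\Delta=O(\delta^2+\delta/\sqrt d)$ entrywise, and

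$$I_v\Delta_v=g_v+O(\delta^2+\delta/\sqrt d).$$

This is (6).

The remainder is $o(L^{-1/2})$, because $L\ge\log^3d$. The score $g_v$ is a sum of independent centered terms with covariance $I_v/L$, and its Lyapunov ratio is $O(L^{-1/2})$. Also $\hat I_v=I_v+O(\delta)$. This proves the first limit.

For the second limit, expand

$$M_e(\hat\theta)-M_e=\sum_{v:\,e\ni v}w_{e,v}^\top I_v^{-1}g_v+o_P(L^{-1/2}).$$

Scores of different units have covariance $O(1/(dL))$. The variance of the sum is of order $1/L$, since the intercept coordinate of $w_{e,(1,e_1)}$ equals one. Lyapunov's and Slutsky's theorems complete the proof. ∎
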